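\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathrm K}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Stb}{Stb}
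\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vdim}{vdim}
\newcommand{\tch}{\widetilde{\ch}}
\newcommand{\ttd}{\widetilde{\td}}

\begin{document}

\title[Categorified and cohomological Gromov--Witten theory]
{The categorified Gromov--Witten action and the Gromov--Witten classes in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mann and Robalo lifted the genus zero quantum $\K$-theory of a smooth projective variety $X$ to an action on the derived category of $X$, and asked whether this action detects the cohomological Gromov--Witten invariants. We show that it does, in every genus. Each Gromov--Witten class is an explicit finite combination of Chern characters of their functors, with hyperplane sections as additional inputs. Conversely, the Gromov--Witten classes determine the rational $\K$-theory classes of the functors. We also identify the cohomological field theory induced on periodic cyclic homology with an explicit Givental transform of Gromov--Witten theory. The results hold in Chow groups, with no positivity or semisimplicity assumption.
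\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gromov--Witten theory of a variety has two classical forms. The cohomological one was axiomatized by Kontsevich and Manin \cite{KM94} and constructed in \cite{BM,BF,Beh}. The $\K$-theoretic one is due to Givental and Lee \cite{Giv00,Lee}. Following a suggestion of Manin and To\"en, Mann and Robalo \cite{MR} built a third form in genus zero, in which stable curves act on the derived category. Their main theorem \cite[Thm.~1.1.1]{MR} recovers the theory of Givental and Lee from this action. They left the following problem open \cite[\S1.3]{MR}.

\medskip
\emph{Does the action on the derived category determine the cohomological Gromov--Witten classes, and which theory does it induce on periodic cyclic homology?}
\medskip

We answer both questions, in every genus. Let us first recall the objects involved. Let $X$ be a smooth projective complex variety of dimension $r$, and let $\NE(X)\subset H_2(X,\mathbb Z)$ be the monoid of effective classes. We write $M_{g,n,\beta}=\mathbb R\Mb_{g,n}(X,\beta)$ for the derived stack of stable maps. When $2g-2+n>0$, stabilization and evaluation give a proper map
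\[
p=(\Stb,\ev_1,\dots,\ev_n):M_{g,n,\beta}\longrightarrow \Mb_{g,n}\times X^n .
\]
The \emph{Gromov--Witten class} is the rational cycle
\[
I_{g,n,\beta}=p_*[M_{g,n,\beta}]^{\vir},\qquad\text{of codimension}\quad c=r(n+g-1)-c_1(T_X)\cdot\beta .
\]
Its categorical counterpart is the perfect complex $\cK_{g,n,\beta}=p_*\cO_{M_{g,n,\beta}}$. This is the kernel of the dg-functor
\[
\QC_{g,n,\beta}:\Perf(X)^{\otimes n}\to\Perf(\Mb_{g,n}),\qquad
(E_1,\dots,E_n)\mapsto \Stb_*\big(\textstyle\bigotimes_i\ev_i^*E_i\big),
\]
which for $g=0$ is the functor of \cite{MR}.

One might expect $I_{g,n,\beta}$ to be the component $\ch_c(\cK_{g,n,\beta})$ of the Chern character. This is false, already for $(g,n)=(0,3)$; see Example \ref{ex}. The map $p$ is not representable, so the Riemann--Roch formula contains twisted sectors, and their virtual dimension need not be smaller than that of $M_{g,n,\beta}$.

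\subsection{Main results}

Fix a very ample divisor $D\subset X$. Let $\varpi_m:\Mb_{g,n+m}\to\Mb_{g,n}$ be the forgetful map, and let $\cK^{[m]}_{g,n,\beta}$ be the kernel of the functor
\[
\QC^{[m]}_{g,n,\beta}(E_1,\dots,E_n)=\varpi_{m*}\,\QC_{g,n+m,\beta}(E_1,\dots,E_n,\cO_D,\dots,\cO_D).
\]

\begin{thm}\label{main1}
(See Section \ref{ss-proof1} and Theorem \ref{thm-converse}.) Let $X$ be a smooth projective complex variety, let $2g-2+n>0$ and let $\beta\in\NE(X)$ have degree $d=D\cdot\beta$. Choose $k_0\ge0$ such that $T_X(k_0D)$ is globally generated, and an integer $N>r(g+k_0d)$. Write $\binom xd^N=\sum_m\lambda_mx^m$.
\begin{enumerate}
\item In the rational Chow ring of $\Mb_{g,n}\times X^n$ we have
\[
I_{g,n,\beta}=\sum_{m=0}^{dN}\lambda_m\ch_c\big(\cK^{[m]}_{g,n,\beta}\big).
\]
The same combination of the $\ch_i$ vanishes for $i<c$.
\item If $\beta\ne0$, the classes $\ch_c(\cK^{[m]}_{g,n,\beta})$ span a finite dimensional space, and in this space
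\[
I_{g,n,\beta}=\lim_{m\to\infty}d^{-m}\ch_c\big(\cK^{[m]}_{g,n,\beta}\big).
\]
\item Conversely, the class of $\cK_{g,n,\beta}$ in $\K_0(\Mb_{g,n}\times X^n)\otimes\mathbb Q$ is determined, through a universal formula, by $D$, the Chern classes of $X$ and the Gromov--Witten classes of genus at most $g$.
\end{enumerate}
\end{thm}

The numbers $(d!)^N\lambda_m$ are integers. So $(d!)^NI_{g,n,\beta}$ is the leading term of the Chern character of a single dg-functor, a direct sum of shifts of the $\QC^{[m]}_{g,n,\beta}$.

Our second result concerns periodic cyclic homology. The functors induce a cohomological field theory $\Omega^\K$ on $\HP(X)\simeq H^*(X,\mathbb C)$, which we recall in Section \ref{ss-cohft}. Let $\Omega^\tau$ be the Gromov--Witten theory of $X$ at a point $\tau$ of big quantum cohomology, and let $S_\tau(z)$ be its fundamental solution. Let $S^\K(q)$ be the fundamental solution of small quantum $\K$-theory. Finally put
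\begin{equation}\label{Delta}
\Delta(z)=\exp\Big(\sum_{k\ge1}\frac{B_k}{k}\Big[\frac{\ch(T_X)}{e^z-1}\Big]_k\Big),
\qquad \frac{x}{e^x-1}=\sum_{k\ge0}B_k\frac{x^k}{k!}.
\end{equation}
Here $[\,\cdot\,]_k$ is the part of degree $k$, where $z$ has degree one and cycles are graded by codimension.

\begin{thm}\label{main2}
(See Theorem \ref{thm-HP}.) There is a unique class $\tau$ with Novikov coefficients, whose constant term has codimension at least two, such that
\[
R(z)=S_\tau(z)\,\Delta(z)\,S^\K(e^z)^{-1}
\]
has no pole at $z=0$. The series $R(z)$ is symplectic, and its unit-preserving Givental action carries $\Omega^\tau$ to $\Omega^\K$. This is an equality of Chow correspondences in every genus.
\end{thm}

Let us compare with earlier work. Givental and Tonita \cite{GT} expressed the genus zero quantum $\K$-invariants through the cohomological ones. Their description can be inverted by expanding at $q=1$. Givental \cite{Giv17} extended it to the descendant potential in all genera. Direct limits from $\K$-theory to cohomology are known for the genus zero $J$-functions of projective spaces \cite{Roq} and of weak Fano manifolds \cite{MiR}. These results concern numerical invariants with tautological insertions, and such numbers do not in general determine a cycle on $\Mb_{g,n}\times X^n$. On the derived side, Porta and Yu \cite{PY} proved the geometric relations among the stacks $M_{g,n,\beta}$ in all genera, and deduced from them the axioms of quantum $\K$-theory.

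To our knowledge, parts (1) and (2) of Theorem \ref{main1} are new even numerically and in genus zero. Part (3) and Theorem \ref{main2} carry the comparison of \cite{GT,Giv17} from numbers to cycles, and Theorem \ref{main2} reduces it, for the field theory $\Omega^\K$, to a single $R$-matrix.

\subsection{Plan of the paper}

Section \ref{s-prelim} collects the facts we quote.

Section \ref{s-detect} proves parts (1) and (2) of Theorem \ref{main1}. Each insertion of $\cO_D$ tensors the structure sheaf with a complex $\cW$ of rank $d$. On a twisted sector of $p$, the trace of the automorphism on $\cW$ is an integer between $0$ and $d-1$. A polynomial in $\cW$ therefore removes these sectors. The use of points on a divisor to remove automorphisms is familiar from the work of Cieliebak and Mohnke in symplectic geometry \cite{CM}.

Section \ref{s-HP} proves Theorem \ref{main2}. We cut the twisted sectors into pieces, as in \cite{GT}. We expand the Todd class by the method of Coates, Givental and Tonita \cite{Coa,CG,Ton2}, and pass from descendants to ancestors as in \cite{KM98}. This shows that $\Omega^\K$ is a sum over graphs, with complicated weights. We do not evaluate the weights directly: we show that the genus zero axioms force them to be those of the theorem.

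Section \ref{s-converse} proves part (3) of Theorem \ref{main1}. It treats the twisted sectors of $\Mb_{g,n}$ itself by passing to quotient curves.

\subsection{Future directions}

For $g>0$ the group $\HP(\Mb_{g,n})$ has summands coming from automorphisms of stable curves, which a cohomological field theory does not see. Theorem \ref{main1}(3) covers these summands, but we do not obtain a closed formula for them. In view of \cite{Giv17}, one expects a formula involving the expansions of $S^\K$ at the other roots of unity. We also do not know whether $R(z)$ has a categorical origin.

\subsection{Prerequisites}

We assume familiarity with derived algebraic geometry at the level of \cite{MR} and with the calculus of $\psi$-classes and stable graphs as in \cite{PPZ}. All functors are derived. We write $A(Y)$ for Chow groups with complex coefficients; the rational Chow groups embed in them.

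\section{The categorified action and Riemann--Roch}\label{s-prelim}

\subsection{Derived stacks of stable maps}

Let $\fM_{g,n,\beta}$ be Costello's stack \cite{Cos}. It classifies prestable curves whose components carry labels in $\NE(X)$ with sum $\beta$, such that the components with label $0$ are stable. It is smooth and of finite type, it is \'etale over the stack of prestable curves, and its universal curve is $\fM_{g,n+1,\beta}$. We call the dual graph of such a curve a \emph{labelled graph}.

On $M=M_{g,n,\beta}$ we denote by $\pi$ the universal curve, by $f$ the universal map and by $L_i$ the cotangent lines. We put $\psi_i=c_1(L_i)$, and write $\bar L_i,\bpsi_i$ for the corresponding objects on $\Mb_{g,n}$. The following facts are contained in \cite{STV}, \cite[\S\S3.2, 4.3]{MR} and the algebraic version of \cite[Thms.~1.1, 1.2]{PY}; see also \cite{Kh22}.

\begin{prop}\label{basic}\leavevmode
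\begin{enumerate}
\item $M$ is a proper derived Deligne--Mumford stack. The map $\mu:M\to\fM_{g,n,\beta}$ is quasi-smooth with tangent complex $\pi_*f^*T_X$. We have $[M]^\vir=\mu^![\fM_{g,n,\beta}]$, and $[\cO_M]$ is Lee's virtual structure sheaf.
\item The forgetful map $M_{g,n+1,\beta}\to M$ is the universal curve, with $f=\ev_{n+1}$.
\item Let $\Gamma$ be a labelled graph. The base change along $\mu$ of the gluing map $\prod_v\fM_v\to\fM_{g,n,\beta}$ is a map $\xi_\Gamma:M_\Gamma\to M$, where $M_\Gamma$ is the fibre product of the $M_v$ over one copy of $X$ for each edge.
\end{enumerate}
\end{prop}

By (3), in the $\K$-theory of $M_\Gamma$ we have
\begin{equation}\label{Tglue}
\xi_\Gamma^*T_M=\sum_vT_{M_v}+\sum_{\text{edges }\{h,h'\}}\big(L_h^{-1}L_{h'}^{-1}-\ev_h^*T_X\big).
\end{equation}

\subsection{Correspondences and field theories}\label{ss-cohft}

We write correspondences as multilinear maps on the Chow motive $H$ of $X$. Thus a map $H^{\otimes n}\to A(Y)$ is a class in $A(Y\times X^n)$, while endomorphisms and bivectors of $H$ are classes in $A(X\times X)$. The pairing $\eta(a,b)=\int_Xab$ has the diagonal $\eta^{-1}$ as its inverse. An identity with variables $a,b,\ldots\in H$ means the corresponding identity of correspondences. It implies the same identity on $H^*(X,\mathbb C)$, odd classes included. Coefficients are formal series $\sum_\beta c_\beta Q^\beta$, filtered by the degree $D\cdot\beta$. We write $O(Q)$ for a series without constant term.

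A \emph{cohomological field theory} is a family of symmetric maps $\Omega_{g,n}:H^{\otimes n}\to A(\Mb_{g,n})[[Q]]$ together with a metric. It must satisfy the splitting axiom: pulling back along a gluing map amounts to inserting the inverse of the metric. It has \emph{unit} $1$ if $\varpi_1^*\Omega_{g,n}=\Omega_{g,n+1}(\dots,1)$ and $\Omega_{0,3}(-,-,1)$ is the metric. We set
\[
\Omega^\K_{g,n}(a_1,\dots,a_n)=\sum_\beta Q^\beta\int_{X^n}\ch(\cK_{g,n,\beta})\cdot\big(a_1\td(X)\boxtimes\dots\boxtimes a_n\td(X)\big).
\]
We extend $\Omega^\K$ to a family $\cD^\K$ of multilinear maps on $H[q]$: on the inputs $a_iq^{k_i}$ we replace $\cK_{g,n,\beta}$ by $p_*(\bigotimes L_i^{k_i})$. The same formula on $M_{0,2,\beta}$, summed over $\beta\neq0$, defines two-point functions $\langle aL^k,b\rangle^\K$. The axioms of quantum $\K$-theory say that $\Omega^\K$ is a cohomological field theory with unit $1$ and metric
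\[
G(a,b)=\int_Xab\td(X)+\langle a,b\rangle^\K .
\]
They are proved in \cite[\S3]{Lee} as identities between virtual structure sheaves, so they hold for correspondences. We only use them in genus zero, where they are also part of \cite[Thm.~1.1.1]{MR}.

\begin{remark}
Identify $\HP(X)$ with $H^*(X,\mathbb C)$ compatibly with Chern characters. An integral functor acts through the Chern character of its kernel and the duality pairing of $\Perf(X)$. This pairing is inverse to the Chern character of the structure sheaf of the diagonal, so it is $\int_Xab\td(X)$. The group $\HP(\Mb_{g,n})$ is the cohomology of the inertia stack \cite{HLP}. Hence $\Omega^\K$ realizes to the component of $\HP(\QC)$ in $H^*(\Mb_{g,n},\mathbb C)$. In genus zero there is no other component.
\end{remark}

\subsection{The virtual Riemann--Roch formula}

Let $\ell$ be a multiple of the orders of all automorphisms in $M$. Let $IM$ be the derived mapping stack from $B(\mathbb Z/\ell)$ to $M$. Its truncation is the inertia stack, whose points are triples $(C,f,\gamma)$ with $\gamma$ an automorphism of the stable map. Its tangent complex is the $\gamma$-invariant part of $T_M$. So $IM$ is quasi-smooth, and its open and closed substack $\{\gamma=1\}$ is $M$.

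The pullback to $IM$ of a perfect complex on $M$ splits according to the eigenvalues of $\gamma$. We define an additive class $\tch$ and a multiplicative class $\ttd$ by their values on a line bundle with eigenvalue $\zeta$ and first Chern class $x$:
\[
\tch=\zeta e^x,\qquad \ttd=\frac{x}{1-e^{-x}}\ \text{ if }\zeta=1,\qquad
\ttd=\frac1{1-\zeta^{-1}e^{-x}}\ \text{ if }\zeta\neq1 .
\]

\begin{thm}[To\"en; Ravi--Sreedhar]\label{RR}
Let $B=\Mb_{g,n}\times X^n$, or $B=X^2$ if $(g,n)=(0,2)$. For every perfect complex $\mathcal F$ on $M$ we have, in $A(IB)$,
\[
\tch(p_*\mathcal F)\,\ttd(T_B)=(Ip)_*\big(\tch(\mathcal F)\,\ttd(T_M)\cap[IM]^\vir\big).
\]
Moreover $\tch:\K_0(B)\otimes\mathbb C\to A(IB)$ is an isomorphism.
\end{thm}

Indeed, the Riemann--Roch transformation with values in the Chow groups of the inertia stack is an isomorphism, and it is covariant for proper maps \cite{Toe,KS}. Its value on a virtual structure sheaf is computed in \cite[Cor.~1.4]{RS}; the numerical version is due to Tonita \cite{Ton1}. These results apply because the truncation of $M$ is the quotient of a quasi-projective scheme by a linearized proper action of a connected reductive group, it embeds in a smooth stack, and its obstruction theory has a global resolution \cite[App.~A]{GP}, \cite{Beh}.

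Suppose $2g-2+n>0$. Let $J\subset IM$ be the open and closed substack where $\gamma$ acts trivially on the stabilization of $C$. On the untwisted component of $IB$ the theorem reads
\begin{equation}\label{RRJ}
\ch(p_*\mathcal F)\td(T_B)=p_*\big(\tch(\mathcal F)\,\ttd(T_M)\cap[J]^\vir\big).
\end{equation}

\section{Detecting the Gromov--Witten classes}\label{s-detect}

\subsection{The index of a hyperplane section}

Consider the perfect complex $\cW=\pi_*f^*\cO_D$ on $M_{g,n,\beta}$. It has rank $d$.

\begin{lem}\label{Wm}
We have $\cK^{[m]}_{g,n,\beta}\simeq p_*(\cW^{\otimes m})$.
\end{lem}

\begin{proof}
The universal curve of $M_{g,n+1,\beta}$ maps to the pullback of the universal curve of $M_{g,n,\beta}$. This map $\rho$ is compatible with $f$ and contracts at most one rational component in each fibre. Hence $\rho_*\cO\simeq\cO$, as one checks on geometric fibres, and $\cW$ is stable under pullback along forgetful maps. Now push $\bigotimes_{j=1}^m\ev_{n+j}^*\cO_D$ forward to $M_{g,n,\beta}$, one marking at a time. By Proposition \ref{basic}(2) and the projection formula the result is $\cW^{\otimes m}$. The lemma follows because forgetful maps commute with $\Stb$ and with $\ev_1,\dots,\ev_n$.
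\end{proof}

We say that a component of $C$ \emph{survives} if it is not contracted when the pointed curve $C$ is stabilized. The other components form disjoint trees of rational curves. The \emph{ends} of such a tree are its markings and the points where it meets surviving components. Each tree has at most two ends.

\begin{lem}\label{trace}
Let $(C,f,\gamma)$ be a point of $J$ with $\gamma\ne1$. The trace of $\gamma$ on the fibre of $\cW$ is an integer $j$ with $0\le j<d$.
\end{lem}

\begin{proof}
As a virtual representation, the fibre is $H^*(C,\cO)-H^*(C,f^*\cO(-D))$. So we may replace $D$ by a general member of its linear system. Then $f^{-1}(D)$ consists of $d$ reduced points, and none of them is an isolated fixed point of $\gamma$. The fibre is the permutation representation on these points. The trace is therefore the total degree of the components on which $\gamma$ is the identity.

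It remains to show that $\gamma=1$ if $\gamma$ is the identity on all components of positive degree. By the definition of $J$, it is the identity on the surviving components. Let $Z$ be one of the contracted trees. It is preserved by $\gamma$, since it meets a surviving component. A leaf of its dual tree either has positive degree, or contains at least two ends, by stability of $f$. In both cases $\gamma$ preserves this leaf. So $\gamma$ acts trivially on the dual tree, and it fixes every special point of $Z$. A component of degree zero has at least three special points, so $\gamma$ is the identity on it too.
\end{proof}

\begin{lem}\label{excess}
Every connected component $F$ of $IM$ satisfies $\vdim F-\vdim M\le r(g+k_0d)$.
\end{lem}

\begin{proof}
The difference is minus the rank of the moving part of $T_M$. At a point $(C,f,\gamma)$ it is at most $h^1(T_M)$, and $h^1(T_M)\le h^1(C,f^*T_X)$ because $\fM_{g,n,\beta}$ is smooth. Choosing $r$ general sections of $T_X(k_0D)$ gives a map $f^*\cO(-k_0D)^{\oplus r}\to f^*T_X$ whose cokernel has finite support. This map is surjective on $H^1$. Finally $f^*\cO(-k_0D)$ is the ideal of a subscheme of length $k_0d$, so its $h^1$ is at most $g+k_0d$.
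\end{proof}

\subsection{The inversion formula}\label{ss-proof1}

\begin{proof}[Proof of Theorem \ref{main1}, parts (1) and (2)]
Let $P(x)=\sum_mP_mx^m$ be a polynomial. By Lemma \ref{Wm} and \eqref{RRJ},
\[
\sum_mP_m\ch(\cK^{[m]}_{g,n,\beta})=\sum_Fp_*\Big(P(\tch\,\cW)\,\ttd(T_M)\,p^*\td(T_B)^{-1}\cap[F]^\vir\Big),
\]
where $F$ runs over the finitely many connected components of $J$. The components with $\gamma=1$ contribute $P(d)\,I_{g,n,\beta}$ plus terms of codimension greater than $c$.

On any other component, Lemma \ref{trace} gives $\tch\,\cW=j_F+\nu_F$, with $j_F\in\{0,\dots,d-1\}$ and $\nu_F$ of positive degree. We expand $P(j_F+\nu_F)$ in powers of $\nu_F$. By Lemma \ref{excess}, the terms divisible by $\nu_F^N$ contribute only in codimension greater than $c$. Hence there are classes $\alpha_{j,k}$, independent of $P$, such that
\[
\sum_mP_m\ch(\cK^{[m]}_{g,n,\beta})\equiv P(d)\,I_{g,n,\beta}+\sum_{j=0}^{d-1}\sum_{k=0}^{N-1}P^{(k)}(j)\,\alpha_{j,k}
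\]
modulo codimension greater than $c$. The polynomial $\binom xd^N$ equals $1$ at $d$ and vanishes to order $N$ at $0,\dots,d-1$. This proves (1). For $P=x^m$ and $j<d$ we have $d^{-m}P^{(k)}(j)\to0$. This proves (2).
\end{proof}

\begin{example}\label{ex}
The insertions are necessary. Let $X$ be the projective completion of $\cO(-1)^{\oplus3}$ over $\mathbb P^1$. Let $\Sigma$ be the zero section and $\beta=2[\Sigma]$. All curves of class $\beta$ lie in $\Sigma$, since the divisor at infinity is base point free and contracts only $\Sigma$. We have $\vdim M_{0,0,\beta}=-1$. So the two-dimensional cycle $I_{0,3,\beta}$ vanishes.

The truncation of $M_{0,0,\beta}$ is the weighted projective stack $\mathbb P(2,2,2)$ of double covers of $\Sigma$ branched along a quadratic form. Put $t=[\cO(1)]$. The universal cover satisfies $f_*\cO=\cO\oplus(t^{-1}\boxtimes\cO_\Sigma(-1))$. It follows that $[\cO_M]=(1-t)^3$, and that $\pi_*f^*\cO_\Phi=1+t^{-1}$ for a fibre $\Phi$ of $X\to\mathbb P^1$. Therefore
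\begin{align*}
\chi\big(\QC_{0,3,\beta}(\cO_\Phi,\cO_\Phi,\cO_\Phi)\big)&=\chi\big(t^{-3}(1-t^2)^3\big)=0,\\
\chi\big(\QC_{0,3,\beta}(\cO_\Phi,\cO_\Phi,\cO_X)\big)&=\chi\big(t^{-2}(1-t)(1-t^2)^2\big)=1 .
\end{align*}
The kernel is supported on $\Sigma^3$. The first equality shows that its Chern character has no three-dimensional part. The second then shows that $\ch_c(\cK_{0,3,\beta})\ne0=I_{0,3,\beta}$.
\end{example}

\section{The action on periodic cyclic homology}\label{s-HP}

\subsection{Graph sums and the Givental action}

We call a series $t\in A(X)[[z,Q]]$ \emph{small} if its $Q^0$-term has only components of degree at least two. An additional marking raises the virtual dimension by one, and such a term lowers it by at least two. So all sums below over insertions of small series are finite in each Novikov degree. We write $[\,\cdot\,]_+$ for the part of a Laurent series with nonnegative powers of $z$.

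A \emph{system} is a family of continuous symmetric multilinear maps
\[
V_{g,n}:H[[z]]^{\otimes n}\to A(\Mb_{g,n})[[Q]],\qquad 2g-2+n>0 .
\]
We regard a cohomological field theory as a system by letting $z$ act in the $i$-th input as $\bpsi_i$. Given a symmetric bivector $E\in A(X\times X)[[z,w,Q]]$, we define a new system
\[
\Gr(V,E)_{g,n}(u_1,\dots,u_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\bigotimes_vV_{g_v,n_v}\Big)\Big(u_1,\dots,u_n,\bigotimes_{\text{edges}}E\Big).
\]
The sum is over stable graphs. The variables $z,w$ of $E$ go to the two halves of an edge.

If $A$ is a continuous linear operator with values in $H[[z]]$, we denote by $V\circ A$ the result of applying $A$ to every input. Then
\begin{equation}\label{compose}
\Gr\big(\Gr(V,E)\circ A,\;E'\big)=\Gr\big(V,\;E+(A\otimes A)E'\big)\circ A ,
\end{equation}
because both sides are the same sum over stable graphs with edges of two colours.

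For a small $\tau\in A(X)[[Q]]$ and a small $T(z)$ with $T(0)=0$, put
\begin{align*}
\Omega^\tau_{g,n}(a_1,\dots,a_n)&=\sum_{\beta,m}\frac{Q^\beta}{m!}\,\varpi_{m*}I_{g,n+m,\beta}(a_1,\dots,a_n,\tau,\dots,\tau),\\
(T\Omega^\tau)_{g,n}(a_1,\dots,a_n)&=\sum_m\frac1{m!}\,\varpi_{m*}\Omega^\tau_{g,n+m}(a_1,\dots,a_n,T,\dots,T).
\end{align*}
Both are cohomological field theories with metric $\eta$, and the first has unit $1$. We write $*$ for the quantum product of $\Omega^\tau$. We write $\langle-,-\rangle^\tau$ for the genus zero two-point descendant invariants, summed in the same way over $\beta$ and over insertions of $\tau$. The two fundamental solutions are defined by
\begin{align*}
\eta(S_\tau(z)a,b)&=\eta(a,b)+\Big\langle\frac a{z-\psi},b\Big\rangle^\tau,\\
G(S^\K(q)a,b)&=\int_Xab\td(X)+\Big\langle\frac a{1-L/q},b\Big\rangle^\K .
\end{align*}

In each Novikov degree $S_\tau$ is a polynomial in $z^{-1}$. The maps of class $\beta=0$ contribute $e^{\tau/z}$, and $S_\tau1=1+\tau/z+O(z^{-2})$.

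Put $P_\ell(q)=(q^\ell-1)^\ell$. For fixed $\beta$ and sufficiently divisible $\ell$, the class $(\tch L_i)^\ell-1$ has positive degree, and therefore
\begin{equation}\label{Pkills}
P_\ell(\tch L_i)\cap[IM_{0,2,\beta}]^\vir=0 .
\end{equation}
By Theorem \ref{RR}, the two-point functions of class $\beta$ with a factor $P_\ell(L)$ vanish. So each Novikov coefficient of $S^\K$ is a rational function of $q$. We denote by $S^\K(e^z)$ its Laurent expansion at $z=0$.

\begin{thm}\label{thm-HP}
There is a unique small $\tau\in A(X)[[Q]]$ such that $R(z)=S_\tau(z)\Delta(z)S^\K(e^z)^{-1}$ is a power series in $z$. It satisfies $\eta(R(z)a,R(-z)b)=G(a,b)$. Moreover
\[
\Omega^\K_{g,n}(a_1,\dots,a_n)=\Gr(T\Omega^\tau,E)_{g,n}\big(R(z)a_1,\dots,R(z)a_n\big)
\]
whenever $2g-2+n>0$, where
\[
T(z)=z\big(1-R(z)1\big),\qquad E(z,w)=\frac{\eta^{-1}-(R(z)\otimes R(w))\,G^{-1}}{z+w}.
\]
\end{thm}

This is the unit-preserving action of \cite[Def.~2.13]{PPZ}. Our $R$ is the series called $R^{-1}$ there, and we allow $R(0)$ to be an isometry between two different metrics.

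The proof passes through systems of the following kind. For $u=\sum_ku_kz^k$ we put $u(\psi_i)=\sum_k\ev_i^*(u_k)\psi_i^k$. Given a class $\alpha$ on each stack of stable maps and a small series $t$, let
\[
\cD^{\alpha,t}_{g,n}(u_1,\dots,u_n)=\sum_{\beta,m}\frac{Q^\beta}{m!}\Stb_*\Big(\alpha\prod_{i=1}^nu_i(\psi_i)\prod_{j=1}^mt(\psi_{n+j})\cap[M_{g,n+m,\beta}]^\vir\Big).
\]
Here $\Stb$ also forgets the last $m$ markings. We abbreviate $\alpha=\td(T_M)$ to $\td$.

\subsection{Summing over the twisted sectors}

We introduce three open and closed substacks of inertia stacks in genus zero. The stack of \emph{tails} $J^{\rm t}_\beta\subset IM_{0,1,\beta}$ is the locus where $\gamma$ acts nontrivially on $L_1$. The stack of \emph{legs} $J^{\rm l}_\beta\subset IM_{0,2,\beta}$ is defined by the same condition. The stack of \emph{bridges} $J^{\rm b}_\beta\subset IM_{0,2,\beta}$ is the locus where $\gamma$ acts nontrivially on both $L_1$ and $L_2$. The markings at which we impose a condition are the \emph{attaching points}. In all three cases $\beta\neq0$.

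Let $\Gamma$ be a stable graph of type $(g,n)$. We can build a point of $J$ as follows. At each vertex $v$, take a stable map $C_v$ of genus $g_v$ with $n_v+m_v$ markings and with the identity automorphism. Attach a tail at each of the $m_v$ extra markings. Insert a bridge for each edge of $\Gamma$. Attach legs at a subset of the $n$ remaining markings. We call $\Gamma$, together with the numbers $m_v$, this subset and all the degrees, the \emph{type} $\sigma$ of the construction. Let $F_\sigma$ be the corresponding derived fibre product over copies of $X$.

\begin{lem}\label{Jdecomp}
Gluing gives an equivalence $\coprod_\sigma[F_\sigma/\Aut\sigma]\simeq J$, where $\sigma$ runs over the isomorphism classes of types.
\end{lem}

\begin{proof}
The functor $I$ preserves fibre products and $IX=X$. So the gluing maps of Proposition \ref{basic}(3) induce maps $F_\sigma\to IM$. They land in $J$, because all surviving components lie in the curves $C_v$. The relative tangent complex is, up to a shift, the invariant part of the sum of the smoothing lines $L_h^{-1}L_{h'}^{-1}$ of the new nodes. At each of these nodes $\gamma$ acts trivially on exactly one of the two factors. So the maps are \'etale. It remains to show that every geometric point of $J$ has a unique decomposition of this form.

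Consider the union of the components of $C$ on which $\gamma$ is the identity. Let $C_v$ be those of its connected components which contain a surviving component. Let $Z$ be a connected component of the closure of $C\smallsetminus\bigcup C_v$. It lies in one of the contracted trees $Z'$.

A point where $Z$ meets some $C_v$ is either an end of $Z'$, or leads into a branch of $Z'\smallsetminus Z$ which contains an end. This holds because $C_v$ is connected and contains a surviving component. Distinct points lead to distinct ends, as $Z'$ is a tree. Hence $Z$ has at most two such points and markings in total, and it has at least one such point. At each of these points $\gamma$ acts nontrivially on the tangent line of $Z$. Otherwise, having finite order, it would be the identity on that component of $Z$, which would then belong to $C_v$. So $Z$ is a tail, a leg or a bridge.

The graph formed by the $C_v$ and the bridges is stable, because each $C_v$ contains a surviving component. Conversely, when we apply this procedure to a glued curve we recover the pieces we started from.
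\end{proof}

\begin{prop}\label{step1}
There are $t_1=O(Q)$, a bivector $E_1$ and an operator $A_1:H[q]\to H[[z]]$ such that
\[
\td(\Mb_{g,n})\,\cD^\K_{g,n}=\Gr(\cD^{\td,t_1},E_1)_{g,n}\circ A_1 .
\]
Up to any given Novikov degree, $A_1(P_\ell(q)a)=P_\ell(e^z)a$ for sufficiently divisible $\ell$. Moreover $A_1u=u(e^z)+O(Q)$.
\end{prop}

\begin{proof}
We apply \eqref{RRJ} to $\bigotimes L_i^{k_i}$ and use Lemma \ref{Jdecomp}. The virtual class of $F_\sigma$ is the pullback, along the diagonals, of the product of the virtual classes of the pieces. By \eqref{Tglue}, $\ttd(T_M)$ is the product of the classes $\ttd(T)$ of the pieces and of one factor for each new node. If the node is the $i$-th marking of a tail, leg or bridge, this factor is
\[
\phi_i(z)=\frac{\ev_i^*\td(X)^{-1}}{1-e^z\,\tch L_i},
\]
where $z$ stands for the $\psi$-class on the side of $C_v$. It is a power series in $z$, since the eigenvalue on $L_i$ is not $1$. We obtain the stated formula with
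\begin{align*}
t_1(z)&=\sum_\beta Q^\beta\ev_{1*}\big(\phi_1(z)\,\ttd(T)\cap[J^{\rm t}_\beta]^\vir\big),\\
E_1(z,w)&=\sum_\beta Q^\beta(\ev_1,\ev_2)_*\big(\phi_1(z)\phi_2(w)\,\ttd(T)\cap[J^{\rm b}_\beta]^\vir\big),\\
A_1(aq^k)&=ae^{kz}+\sum_\beta Q^\beta\ev_{1*}\big(\phi_1(z)\ev_2^*(a)(\tch L_2)^k\,\ttd(T)\cap[J^{\rm l}_\beta]^\vir\big).
\end{align*}
The assertion about $P_\ell$ follows from \eqref{Pkills}.
\end{proof}

\subsection{Expanding the Todd class}

For $u\in A(X)[[z]]$ we put $\kappa(u)=\pi_*u(\psi_{n+1})$. We have $\log\td=\sum_{k\ge1}s_k\ch_k$ with $s_k=-B_k/k$. Define
\begin{align*}
\sfa(z)&=\sum_{k\ge1}s_k\Big[(\ch T_X-e^{-z})\frac z{e^z-1}\Big]_{k+1}=\sfa_0+z\,\sfa_1(z),\\
\sfb(z)&=-\sum_{k\ge1}s_k\Big[(\ch T_X-1)\Big(\frac1{e^z-1}-\frac1z\Big)\Big]_k .
\end{align*}
The series $\sfa$ is small and $\sfb$ has positive degree. Let $\sfa^\circ=z\sfa_1^\circ$ and $\sfb^\circ$ be the scalar series obtained when $X$ is a point. Comparing with \eqref{Delta}, we find
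\begin{equation}\label{Delta2}
\Delta(z)=\exp\big(\sfb-\sfa_0/z-\sfb^\circ\big).
\end{equation}

The next lemma is the Grothendieck--Riemann--Roch computation of \cite{Coa,CG,Ton2}, written for cycles.

\begin{lem}\label{todd}
There is a symmetric series $\mathsf e\in A(X)[[z,w]]$ such that
\[
\td(T_M)\cap[M]^\vir=\sum_\Gamma\frac{\xi_{\Gamma*}}{|\Aut\Gamma|}\Big(\prod_ve^{\kappa_v(\sfa)}\prod_{i=1}^ne^{\sfb(\psi_i)}\prod_{\{h,h'\}}\mathsf e(\psi_h,\psi_{h'})\cap[M_\Gamma]^\vir\Big)
\]
for every $M=M_{g,n,\beta}$, the sum being over labelled graphs. The same holds for $\td(T_M)^{-1}$, with $-\sfa$, $-\sfb$ and another series $\mathsf e$.
\end{lem}

\begin{proof}
Let $\iota$ be the map to $M$ from the stack of nodes of the universal curve. Let $\mathcal N$ be its normal line, so that $c_1(\mathcal N)=-\psi-\psi'$. The logarithmic dualizing sheaf of $\pi$ is $L_{n+1}$. So the logarithmic tangent complex of $\fM_{g,n,\beta}$ is $\pi_*L_{n+1}^{-1}[1]$, and
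\[
T_M=\pi_*(f^*T_X-L_{n+1}^{-1})+\iota_*\mathcal N
\]
in $\K$-theory. Let $\sigma_i$ be the sections of $\pi$; the bundle $L_{n+1}$ is trivial along them. The Todd class of $\pi$ is
\[
\frac{\psi_{n+1}}{e^{\psi_{n+1}}-1}-\sum_i\sigma_{i*}\Big(\frac1{e^{\psi_i}-1}-\frac1{\psi_i}\Big)
\]
plus the pushforward from the nodes of a universal symmetric series in $\psi,\psi'$ \cite{CG}. Grothendieck--Riemann--Roch for $\pi$ and $\iota$ now gives
\[
\log\td(T_M)=\kappa(\sfa)+\sum_i\sfb(\psi_i)+\iota_*\mathsf c(\psi,\psi')
\]
for a symmetric $\mathsf c\in A(X)[[z,w]]$ which does not depend on $g,n,\beta$.

The map $\iota$ is pulled back from the normalization of a normal crossings divisor in $\fM_{g,n,\beta}$. By the self-intersection formula, the exponential of $\iota_*\mathsf c$ is the sum over labelled graphs with edge factor $\mathsf e=(1-e^{-(z+w)\mathsf c})/(z+w)$. Finally $\xi_\Gamma^*\kappa(\sfa)=\sum_v\kappa_v(\sfa)$. For the inverse Todd class we change all signs.
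\end{proof}

\begin{prop}\label{step2}
There are $t_2=O(Q)$, a bivector $E_2$ and an operator $A_2$ such that
\[
\cD^{\td,t_1}=\Gr(\cD^{\exp\kappa(\sfa),\,t_2},E_2)\circ A_2 .
\]
The operator $A_2-e^{\sfb}$ is $O(Q)$. Up to any given Novikov degree, it vanishes on $z^kH[[z]]$ for $k\gg0$.
\end{prop}

\begin{proof}
Insert Lemma \ref{todd} in the definition of $\cD^{\td,t_1}_{g,n}$. We get a sum over labelled graphs with $n$ main markings and some extra markings carrying $t_1$. Forgetting the labels and the extra markings, and then stabilizing, produces a stable graph $\Gamma$. The labelled graphs which produce $\Gamma$ are obtained by the following independent choices, in which all trees have genus zero and may carry extra markings.
\begin{itemize}
\item Each vertex receives a label and an unordered collection of appendages. An appendage is an extra marking or a tree attached by one edge.
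\item Each edge is kept, or replaced by a tree attached by two edges.
\item Each main marking is kept, or moved to a tree attached by one edge.
\end{itemize}
The map $\Stb$ contracts the trees. So we may first push forward the factor of each tree to $X$ or $X\times X$. Let $t_2$, $E_2$ and $A_2$ be the resulting sums over appendages, edges and main markings, weighted by the inverse orders of the automorphism groups. This gives the stated formula.

A vertex of a tree with label $0$ is at least trivalent, and $t_1=O(Q)$. Hence each tree contributes $O(Q)$, and only finitely many trees occur in a given Novikov degree. A main marking which is kept contributes $e^\sfb$. If it is moved, the variable $z$ of the input becomes a $\psi$-class on one of finitely many stacks. Its high powers vanish for dimension reasons.
\end{proof}

We now trade $\kappa$-classes for markings, as in \cite{KK}.

\begin{lem}\label{step3}
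There is a small $t_3$ such that $\cD^{\exp\kappa(\sfa),\,t_2}=\cD^{1,t_3}\circ A_3$, where $A_3u=[e^{-\sfa_0/z}u]_+$.
\end{lem}

\begin{proof}
On the universal curve we have the standard relations
\begin{equation}\label{pullback}
\pi^*\kappa(u)=\kappa(u)-[u/z]_+(\psi_{n+1}),\qquad
\pi^*u(\psi_i)=u(\psi_i)-\sigma_{i*}[u/z]_+(\psi_i),
\end{equation}
and $\sigma_i^*\psi_{n+1}=0$. Let $\pi_m$ forget $m$ markings, and let $s$ be a parameter. We claim that, after capping with the virtual classes,
\begin{align}
e^{s\kappa(z\sfa_1)}\prod_iu_i(\psi_i)&=\sum_m\frac{\pi_{m*}}{m!}\Big(\prod_iu_i(\psi_i)\prod_j\theta_s(\psi_{n+j})\Big),\label{kappa1}\\
e^{s\kappa(\sfa_0)}\prod_iu_i(\psi_i)&=\sum_m\frac{\pi_{m*}}{m!}\Big(\prod_i[e^{-s\sfa_0/z}u_i]_+(\psi_i)\prod_js\ev_{n+j}^*\sfa_0\Big),\label{kappa0}
\end{align}
where $\theta_s=z-ze^{-s\sfa_1}$. Both identities hold for $s=0$, so it suffices to compare derivatives.

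Multiply the right side of \eqref{kappa1} by $\kappa(z\sfa_1)$. As $\theta_s$ is divisible by $z$, the terms of \eqref{pullback} supported on sections vanish. The effect is therefore to add one marking carrying $z\sfa_1-\sfa_1\theta_s$, and this equals $\partial_s\theta_s$. This proves \eqref{kappa1}.

By \eqref{pullback}, $\kappa(\sfa_0)$ is stable under pullback. Adding one marking carrying $\sfa_0$ has the effect of multiplying by $\kappa(\sfa_0)$, plus the sum over $i$ of the substitutions $u\mapsto\sfa_0[u/z]_+$ in the $i$-th input. In the derivative of the right side of \eqref{kappa0}, these substitutions cancel against the derivatives of the inputs. This proves \eqref{kappa0}.

Now set $s=1$ and apply \eqref{kappa1}, then \eqref{kappa0}, to all markings. We obtain the lemma with $t_3=\sfa_0+A_3(t_2+\theta_1)$, which is small.
\end{proof}

\subsection{From descendants to ancestors}

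\begin{lem}\label{step4}
For every small $t$ there are a small $\tau$ and a small $T$ with $T(0)=0$ such that $\cD^{1,t}=(T\Omega^\tau)\circ A_4$, where $A_4u=[S_\tau u]_+$.
\end{lem}

\begin{proof}
Let $\tau$ be any small class. The difference $\psi_1-\Stb^*\bpsi_1$ is the virtual divisor where a node cuts off a subcurve of genus zero containing the first marking and no other main marking \cite{KM98}. Therefore
\[
\cD^{1,\tau}(zu,\dots)=\bpsi_1\,\cD^{1,\tau}(u,\dots)+\cD^{1,\tau}(v,\dots),\qquad\eta(v,b)=\langle u(\psi),b\rangle^\tau .
\]
We also have $[S_\tau zu]_+=z[S_\tau u]_+ +v$. By induction $\cD^{1,\tau}=\Omega^\tau\circ A_4$.

Write $t=\tau+(t-\tau)$, and treat the markings carrying $t-\tau$ as main ones. With $T=[S_\tau(t-\tau)]_+$ we get
\[
\cD^{1,t}_{g,n}(u_1,\dots,u_n)=\sum_m\frac1{m!}\,\varpi_{m*}\Omega^\tau_{g,n+m}(A_4u_1,\dots,A_4u_n,T,\dots,T).
\]
The series $T$ is small. If $T(0)=0$, we may replace $\bpsi_1,\dots,\bpsi_n$ by their pullbacks from $\Mb_{g,n}$, and the lemma follows.

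Write $S_\tau=\sum_kS_{\tau,k}z^{-k}$ and $t=\sum_kt_{(k)}z^k$. The condition $T(0)=0$ says that $\tau$ is a fixed point of
\[
\tau\longmapsto t_{(0)}+\sum_{k\ge1}S_{\tau,k}\,t_{(k)} .
\]
This map preserves small classes. Give $Q^\beta A^i(X)$ the weight $(r+1)D\cdot\beta+i$. The terms of $S_\tau$ with $\beta\ne0$ raise the weight of a difference $\tau-\tau'$, because they raise its Novikov degree. The remaining terms are $\sum_{k\geq1}\tau^kt_{(k)}/k!$. They also raise it, because $\tau$, $\tau'$ and $t_{(1)}$ have positive weight. So the map is a contraction and has a fixed point.
\end{proof}

\begin{lem}\label{step5}
For $T,\tau$ as above and any $E$, there are a bivector $E'$ and a small $T'$ with $T'(0)=0$ such that
\[
\td(\Mb_{g,n})^{-1}\Gr(T\Omega^\tau,E)_{g,n}=\Gr(T'\Omega^\tau,E')_{g,n}\circ e^{-\sfb^\circ}.
\]
\end{lem}

\begin{proof}
The pullback of $\td(\Mb_{g,n})^{-1}$ along $\xi_\Gamma$ is the product of the same classes at the vertices and of one series in $\bpsi_h+\bpsi_{h'}$ for each edge. So the left side is $\Gr(\td^{-1}T\Omega^\tau,E'')$ for some $E''$. By Lemma \ref{todd} for a point and the splitting axiom,
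\[
\td^{-1}T\Omega^\tau=\Gr\big(e^{-\kappa(\sfa^\circ)}T\Omega^\tau,\;\mathsf e\,\eta^{-1}\big)\circ e^{-\sfb^\circ}.
\]
Since $\Omega^\tau$ has unit $1$, the argument for \eqref{kappa1} shows that multiplying $T\Omega^\tau$ by $\kappa(\sfa^\circ)$ adds one marking carrying $\sfa^\circ_1(z-T)$. Hence $e^{-\kappa(\sfa^\circ)}T\Omega^\tau=T'\Omega^\tau$ with $z-T'=e^{\sfa_1^\circ}(z-T)$. We conclude by \eqref{compose}.
\end{proof}

\begin{prop}\label{shape}
There are small $\tau$ and $T$ with $T(0)=0$, a bivector $E$ and an operator $\mathcal A:H[q]\to H[[z]]$ with the following properties.
\begin{enumerate}
\item $\cD^\K=\Gr(T\Omega^\tau,E)\circ\mathcal A$.
\item The restriction of $\mathcal A$ to $H$ is an invertible power series $R(z)$ of endomorphisms of $H$.
\item Up to any given Novikov degree, $\mathcal A(P_\ell(q)a)=P_\ell(e^z)S_\tau(z)\Delta(z)a$ for sufficiently divisible $\ell$.
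\end{enumerate}
\end{prop}

\begin{proof}
Propositions \ref{step1} and \ref{step2} and Lemmas \ref{step3}, \ref{step4} and \ref{step5}, combined by \eqref{compose}, give (1) with $\mathcal A=e^{-\sfb^\circ}A_4A_3A_2A_1$. Modulo $Q$, the series $R(z)$ is multiplication by
\[
e^{-\sfb^\circ}\big[e^{\tau/z}[e^{-\sfa_0/z}e^\sfb]_+\big]_+ .
\]
Its term of degree zero is $1$, which gives (2). The series $P_\ell(e^z)$ is divisible by $z^\ell$, while $e^{-\sfa_0/z}$ and $S_\tau$ have poles of bounded order in bounded Novikov degree. So the truncations have no effect on it, and (3) follows from \eqref{Delta2}.
\end{proof}

\subsection{Identifying the weights}

We keep the data of Proposition \ref{shape}, and put $V=T\Omega^\tau$ and $\cG=\Gr(V,E)$. Then $\Omega^\K=\cG\circ R$. These data do not depend on the genus, so we can determine them in genus zero.

\begin{lem}\label{faithful}
An element $u\in H[[z]]$ is determined by the classes $\cG_{0,n}(u,Ra_2,\dots,Ra_n)$ with $n\gg0$. Likewise, a bivector is determined by its insertions in products of two such classes.
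\end{lem}

\begin{proof}
Write $u=R(z)\sum_jv_jz^j$. The variable $z$ acts on $\cG$ as $\bpsi_1$, so the unit axiom for $\Omega^\K$ gives
\[
\cG_{0,k+3}(u,Ra,R1,\dots,R1)=\sum_jG(v_j,a)\,\bpsi_1^{\,j}.
\]
For $j\le k$, multiplying by $\bpsi_1^{\,k-j}$ and integrating over $\Mb_{0,k+3}$ yields $G(v_j,a)$. This determines $v_j$, as $G$ is invertible. For a bivector we do the same in both factors.
\end{proof}

\begin{lem}\label{edge}
We have $\eta^{-1}-(z+w)E(z,w)=(R(z)\otimes R(w))G^{-1}$.
\end{lem}

\begin{proof}
Restrict $\cG_{0,n}(Ra_1,\dots,Ra_n)$ to a boundary divisor. The trees containing the corresponding edge contribute the insertion of $-(z+w)E$ in $\cG\otimes\cG$, by the self-intersection formula. The other strata meet the divisor transversally. They contribute the insertion of $\eta^{-1}$, by the splitting axiom for $V$. On the other hand, the splitting axiom for $\Omega^\K$ says that the restriction is the insertion of $(R(z)\otimes R(w))G^{-1}$. We conclude by Lemma \ref{faithful}.
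\end{proof}

Setting $w=-z$ gives $\eta(R(z)a,R(-z)b)=G(a,b)$. If we use $\eta$ to identify bivectors with endomorphisms, the lemma becomes
\begin{equation}\label{Eend}
E(z,w)=\frac{1-R(z)R(-w)^{-1}}{z+w}.
\end{equation}

\begin{lem}\label{translation}
We have $T(z)=z(1-R(z)1)$.
\end{lem}

\begin{proof}
Put $\epsilon(z)=1-T(z)/z$. We will show that inserting $\epsilon$ has the same effect as inserting $R1$. The computation is a variant of the one in \cite[\S2]{PPZ}.

We start with $V$. Pull back its definition along $\varpi_1$, using the unit axiom for $\Omega^\tau$ and the second relation of \eqref{pullback} on stable curves. The main term is $V_{g,n+1}(\dots,1)$. The terms supported on the sections of the markings carrying $T$ add up to $-V_{g,n+1}(\dots,T/z)$. Thus
\[
\varpi_1^*V_{g,n}=V_{g,n+1}(\dots,\epsilon).
\]
On $\Mb_{0,3+m}$ the class $\bpsi_4\cdots\bpsi_{3+m}$ is $m!$ times the class of a point. Hence
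\[
V_{0,3}(a_1,a_2,a_3)=\sum_m\eta\big(a_1*a_2*a_3,(1-\epsilon(0))^{*m}\big),
\]
and in particular $V_{0,3}(a,b,\epsilon(0))=\eta(a,b)$.

Now consider $\cG_{0,n+1}(u_1,\dots,u_n,\epsilon)-\varpi_1^*\cG_{0,n}(u_1,\dots,u_n)$. By the above, it is a sum over the trees in which the last marking lies on a trivalent vertex. Such a tree contributes directly, and also through the corrections \eqref{pullback} to the $\bpsi$-classes at the neighbouring vertices. If the trivalent vertex carries the $i$-th marking, the total insertion at its neighbour is
\[
\frac{u_i(z)-u_i(0)}z+E(z,0)\,u_i(0).
\]
By \eqref{Eend} this vanishes for $u_i=R(z)a_i$. If the trivalent vertex subdivides an edge, the total insertion is
\[
\frac{E(z,w)-E(0,w)}z+\frac{E(z,w)-E(z,0)}w+E(z,0)E(0,w).
\]
Put $U=R(z)R(0)^{-1}$ and $U'=R(0)R(-w)^{-1}$. By \eqref{Eend}, $zw$ times this expression is
\[
(1-UU')-(1-U')-(1-U)+(1-U)(1-U')=0 .
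\]
Therefore
\[
\cG_{0,n+1}(Ra_1,\dots,Ra_n,\epsilon)=\varpi_1^*\Omega^\K_{0,n}(a_1,\dots,a_n)=\cG_{0,n+1}(Ra_1,\dots,Ra_n,R1),
\]
and Lemma \ref{faithful} gives $\epsilon=R1$.
\end{proof}

\begin{lem}\label{birkhoff}
We have $R(z)S^\K(e^z)=S_\tau(z)\Delta(z)$.
\end{lem}

\begin{proof}
We use the $\K$-theoretic comparison of descendants and ancestors \cite{Giv15}, whose proof we recall. We have $L_1=\Stb^*\bar L_1\otimes\cO(\mathfrak D)$, where $\mathfrak D$ is pulled back from a normal crossings divisor in $\fM_{0,n,\beta}$. Its branches correspond to the nodes which separate the first marking from all the others. These nodes are linearly ordered. So the $k$-fold intersections $\mathfrak D_k$ of the branches classify $n$-pointed stable maps with a chain of $k$ two-pointed stable maps attached at the first marking, and
\[
L_1-\Stb^*\bar L_1=L_1\otimes\cO_{\mathfrak D}=\sum_{k\ge1}(-1)^{k-1}L_1\otimes\cO_{\mathfrak D_k}.
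\]
The alternating sum over the $k-1$ inner links of the chain is the geometric series for $G^{-1}$. When the other inputs lie in $H$, we obtain
\[
\cD^\K_{0,n}(qu,\dots)=e^{\bpsi_1}\cD^\K_{0,n}(u,\dots)+\Omega^\K_{0,n}(v,\dots),\qquad G(v,b)=\langle Lu(L),b\rangle^\K .
\]
By induction, for every polynomial $P$ we have $\cD^\K_{0,n}(P(q)a,\dots)=\Omega^\K_{0,n}(y(e^z),\dots)$, where
\[
G(y(q),b)=P(q)G(a,b)+\Big\langle aL\,\frac{P(q)-P(L)}{q-L},b\Big\rangle^\K .
\]
Proposition \ref{shape}(1) and Lemma \ref{faithful} now give $\mathcal A(P(q)a)=R(z)y(e^z)$.

Fix a Novikov degree and take $P=P_\ell$ with $\ell$ sufficiently divisible. Up to this degree, the term $P_\ell(L)$ drops out by \eqref{Pkills}, so that $y(q)=P_\ell(q)S^\K(q)a$. We compare with Proposition \ref{shape}(3) and cancel $P_\ell(e^z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-HP}]
Proposition \ref{shape} and Lemmas \ref{edge}, \ref{translation} and \ref{birkhoff} prove everything except uniqueness. Suppose that $\tau'$ is small and that $R'=S_{\tau'}\Delta\,S^\K(e^z)^{-1}$ is a power series. Then $S_{\tau'}S_\tau^{-1}=R'R^{-1}$ is both a power series and of the form $1+O(z^{-1})$. So $S_{\tau'}=S_\tau$. Applying both sides to $1$ gives $\tau'=\tau$.
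\end{proof}

\section{From the Gromov--Witten classes to $\K$-theory}\label{s-converse}

In this section we use Chow groups of Artin stacks with affine stabilizers \cite{Kre}. They have pushforwards along proper maps of Deligne--Mumford type, which are surjective when the map is, and which commute with virtual pullbacks \cite[App.~B]{BS}, \cite{Man,Kh19}. We also use the Baum--Fulton--MacPherson theorem for Artin stacks \cite{Kh19}.

\subsection{Gromov--Witten expressions}

\begin{defn}
Consider classes on products $Y\times X^k$, where $Y$ is a smooth proper Deligne--Mumford stack. The \emph{Gromov--Witten expressions} are the classes obtained from the $I_{g,n,\beta}$, from $D$, from the Chern classes of $X$ and from classes on the stacks $Y$, by linear combinations, products, pullbacks and pushforwards. The maps allowed are the products of a map $Y\to Y'$ with a map $X^k\to X^{k'}$ whose components are projections.
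\end{defn}

The factors $Y$ are never mapped to the factors $X$. We call an expression \emph{universal} if the way it is built depends on $X$ only through $r$, the monoid $\NE(X)$, and the linear forms $D$ and $c_1(T_X)$ on this monoid.

\begin{lem}\label{twopoint}
The pushforwards to $X$ and $X^2$ of the virtual classes of $M_{0,1,\beta}$ and $M_{0,2,\beta}$, capped with monomials in the $\psi_i$, are universal expressions in the classes $I_{0,3,\beta'}$ and $D$.
\end{lem}

\begin{proof}
This is the usual reconstruction \cite{KM98}, whose ingredients are identities of cycles. Write $S_0(z)=\sum_\beta Q^\beta S^\beta$, and $\sum_\beta Q^\beta D^\beta$ for small quantum multiplication by $D$. The divisor equation and the topological recursion relation give
\[
z(D\cdot\beta)S^\beta-[D,S^\beta]=\sum_{\beta'\ne0}D^{\beta'}S^{\beta-\beta'} .
\]
The commutator with $D$ is nilpotent, so this determines $S^\beta$ by induction. The string equation then gives the one-point classes. The two-point classes are given by
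\[
(z+w)\Big\langle\frac a{z-\psi},\frac b{w-\psi}\Big\rangle^{0}=\eta(S_0(z)a,S_0(w)b)-\eta(a,b).\qedhere
\]
\end{proof}

\begin{lem}\label{anyclass}
Let $n\ge1$ and $\theta\in A(\fM_{g,n,\beta}\times Y)$. The pushforward of $\mu^!\theta\in A(M_{g,n,\beta}\times Y)$ to $Y\times X^n$ is a universal Gromov--Witten expression, involving only genera at most $g$.
\end{lem}

\begin{proof}
We argue by stratification, as in \cite{BS}. The stack $\fM_{g,n,\beta}$ has finitely many strata, indexed by labelled graphs $\Gamma$. The finite map $\xi_\Gamma:\prod_v\fM_v\to\fM_{g,n,\beta}$ restricts to a finite cover of the stratum by the product of the loci of smooth curves. If $2g_v-2+n_v>0$, this locus is open in $\Mb_{g_v,n_v}$. Otherwise $(g_v,n_v)$ is $(0,2)$ or $(0,1)$, and the locus is $B\mathbb G_m$ or $B(\mathbb G_a\rtimes\mathbb G_m)$. Taking the product with one of these two stacks adjoins one $\psi$-class to the Chow groups.

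By excision, $\theta$ is therefore a sum of classes $\xi_{\Gamma*}(\alpha\cdot\Psi)$. Here $\alpha$ is pulled back from the product of $Y$ with the $\Mb_{g_v,n_v}$ of the stable vertices, and $\Psi$ is a monomial in the $\psi$-classes of the unstable vertices. By Proposition \ref{basic}(3), the contribution of this class is obtained from $\alpha$, the $I_{g_v,n_v,\beta_v}$ and the classes of Lemma \ref{twopoint}, by restricting to diagonals and pushing forward.
\end{proof}

\subsection{Quotient curves}

Let $\beta\ne0$. Choose $\ell$ divisible by $d!$ times the order of every automorphism in $\Mb_{g,n}$. By the proof of Lemma \ref{trace}, every automorphism $\gamma$ in $M_{g,n,\beta}$ satisfies $\gamma^\ell=1$.

The quotient of a family of prestable curves by $\mathbb Z/\ell$ is again such a family, and its formation commutes with base change. A labelling of $C/\gamma$ induces a labelling of $C$: a component receives the label of its image, multiplied by its degree over the image. Consider the stack classifying a prestable curve $C$ of type $(g,n)$, an automorphism $\gamma$ with $\gamma^\ell=1$, and a labelling of $C/\gamma$ for which $C$ becomes a point of $\fM_{g,n,\beta}$. Its tangent complex is the invariant part of that of $\fM_{g,n,\beta}$, so it is smooth.

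Let $\fN$ be a connected component of this stack. Contracting the unstable components of $C/\gamma$ with label $0$ gives a curve $C'$, a map $\rho:C\to C'$ and a morphism
\[
\fN\longrightarrow\fM':=\fM_{g',n,\beta'},\qquad g'\le g,\quad\beta'\neq0 .
\]

\begin{lem}\label{quotient}
The morphism $\fN\to\fM'$ is proper and of Deligne--Mumford type. The open and closed substack $F\subset IM_{g,n,\beta}$ lying over $\fN$ is $\fN\times_{\fM'}M_{g',n,\beta'}$.
\end{lem}

\begin{proof}
The $\gamma$-invariant maps $f:C\to X$ with the given labelling are the composites of $\rho$ with the stable maps $f':C'\to X$ with that labelling. The invariant part of $\rho_*\cO_C$ is $\cO_{C'}$, so the tangent complexes over $\fN$ also agree. This proves the second assertion.

The first assertion is local on $\fM'$. Let $S$ be a small affine chart, with curve $C'_S$. Choose a sum $Z$ of sections in the smooth locus, whose degree on each component of each fibre is the $D$-degree of the label. The surjections $H^1(\cO(kZ))\to H^1(\cO((k+1)Z))$ are bijective for $k\gg0$, as $S$ is noetherian. It follows that $\cO(kZ)$ is globally generated for $k\gg0$. We obtain a stable map $h:C'_S\to\mathbb P^s$ which contracts exactly the components with label $0$.

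Composition with $h$ identifies $\fN\times_{\fM'}S$ with an open and closed substack of the stack of stable maps to $\mathbb P^s$ of type $(g,n)$, with an automorphism of order dividing $\ell$ and an identification of the stabilized quotient with $h$. These maps have degree at most $\ell\deg h$. So this stack is the base change to $S$ of a morphism between proper Deligne--Mumford stacks.
\end{proof}

Since $\tch$ is injective, the following theorem proves Theorem \ref{main1}(3).

\begin{thm}\label{thm-converse}
The class $\tch(\cK_{g,n,\beta})\in A(I\Mb_{g,n}\times X^n)$ is a universal Gromov--Witten expression, involving only genera at most $g$.
\end{thm}

\begin{proof}
For $\beta=0$ the class of the kernel is the pushforward of $\sum_i(-1)^i\Lambda^i(\mathbb E\boxtimes T_X^\vee)$ along the diagonal of $X^n$, where $\mathbb E$ is the Hodge bundle. The claim is then clear.

Let $\beta\ne0$ and put $Y=I\Mb_{g,n}$. By Theorem \ref{RR}, it suffices to treat the pushforward of $\ttd(T_M)\cap[F]^\vir$ to $Y\times X^n$, for $F$ as in Lemma \ref{quotient}. That lemma gives $[F]^\vir=\mu^![\fN]$. Only finitely many homogeneous terms of the series below contribute, for dimension reasons.

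Let $\pi':\mathcal C'\to\fN$ be the family of the curves $C'$, and let $\rho_*\cO=\bigoplus_\zeta\mathcal B_\zeta$ be the decomposition into eigenspaces on $\mathcal C'$. On $F$ we have
\[
T_M=T_{\fM_{g,n,\beta}}+\sum_\zeta\mathcal V_\zeta,\qquad\mathcal V_\zeta=\pi'_*(\mathcal B_\zeta\otimes f'^*T_X).
\]
The first term is pulled back from $\fN$. The rank of $\mathcal V_\zeta$ is determined by $\fN$, $r$ and the values of $c_1(T_X)$ on the labels. So $\ttd(T_M)$ is a universal series in the classes $\ch_i(\mathcal V_\zeta)$, with coefficients pulled back from $\fN$.

Let $\theta_\zeta$ be the Baum--Fulton--MacPherson class of $\mathcal B_\zeta$, divided by $\td(T_\fN)$. Since $\fN$ is smooth, it is a bivariant class for $\pi'$. Apply Riemann--Roch to the universal bundle over the smooth stack of rank $r$ bundles on the fibres of $\pi'$, and pull back to $F$. This gives
\[
\ch(\mathcal V_\zeta)=\pi'_*\big(f'^*\ch(T_X)\cdot\theta_\zeta\big).
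\]
The nonzero number $D\cdot\beta'=\pi'_*f'^*D$ has the same form. A product of $k$ classes of this form is a pushforward from the $k$-th fibre power $\mathcal C'^k$ of $\mathcal C'$ over $\fN$. Hence $\ttd(T_M)\cap[F]^\vir$ is a linear combination of pushforwards of classes
\[
\prod_{j=1}^kf_j'^*x_j\cap\mu^!\theta,\qquad\theta\in A(\mathcal C'^k),
\]
where each $x_j$ is $D$ or some $\ch_i(T_X)$. By inserting the factor $D\cdot\beta'$ we may assume $k\geq1$.

Lift $\theta$ along the proper surjection $\fN\times_{\fM'}\fM_{g',n+k,\beta'}\to\mathcal C'^k$. Then push it forward to a class $\theta'$ on $\fM_{g',n+k,\beta'}\times Y$, which is possible by Lemma \ref{quotient}. As $\mu^!$ commutes with these pushforwards, the contribution we are computing is the pushforward of
\[
\prod_{j=1}^k\ev_{n+j}^*x_j\cap\mu^!\theta'
\]
from $M_{g',n+k,\beta'}\times Y$ to $Y\times X^n$. The class $\theta'$ was built from the stacks of labelled curves alone. We conclude by Lemma \ref{anyclass}.
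\end{proof}

\begin{remark}
The same proof applies to $(g,n)=(0,2)$ with $Y$ a point. It allows powers of $L_1$, which are pulled back from $\fN$. So $S^\K$, and with it the pair $(\tau,R)$ of Theorem \ref{thm-HP}, is determined by $D$, the Chern classes of $X$ and the Gromov--Witten classes of genus zero.
\end{remark}

\end{document}
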